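\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\K{\mathbb K}
\def\ep{\varepsilon}\def\tH{\tilde H}

\begin{document}
\title{Monohedral tilings of the disc with the centre inside a tile}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We answer a question of Stein for tiles that are allowed to be disconnected. We prove that the circular disc can be tiled by finitely many congruent pieces so that the centre is an interior point of one of them. Each piece is bounded by finitely many segments and circular arcs.
\end{abstract}

\section{Introduction}

Croft, Falconer and Guy \cite[p.~87]{CFG} attribute the following question to Stein. Can a disc be cut into finitely many congruent pieces, at least two, so that the centre lies in the interior of one piece? The question also appears in \cite{MO} and, for topological discs, in \cite{HW,KLV}. By a \emph{tiling} we mean a finite family of compact sets with pairwise disjoint interiors whose union is the disc. It is \emph{monohedral} if the tiles are congruent.

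The familiar monohedral tilings arise by rotating a few tiles about the centre, and this is the source of the difficulty. If a rotation about the centre permutes the tiles, then it maps a tile with the centre in its interior onto itself. So that tile cannot belong to a ring of rotated copies.

It has long been known that some tiles may avoid the centre. Haddley and Worsley \cite{HW} found infinite families of such tilings. Kurusa, L\'angi and V\'igh \cite{KLV} proved that Stein's question has a negative answer for at most three topological discs. Related results for other convex discs are in \cite{BL,NV}. As far as we know, no positive answer was available even for measurable pieces.

In this paper we prove the following.

\begin{theorem}\label{main}
There is a monohedral tiling of the disc, with more than one tile, such that the centre is an interior point of a tile. The tile is the closure of its interior, and its boundary is a finite union of segments and circular arcs.
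\end{theorem}

The tiling uses mirror images, and the interior of the tile has finitely many components. We do not settle the version of the question in which the tiles must be topological discs. Connectedness alone, however, is no obstacle.

\begin{corollary}\label{conn}
There is a monohedral tiling of the disc by at least two connected compact sets with boundaries of finite length, such that the centre is an interior point of a tile.
\end{corollary}

As in the set-theoretic decompositions of balls in \cite{KL,KS}, we first fix the isometries and then select points whose images cover everything exactly once. Most of our tile has threefold symmetry, so each copy can be turned into three positions, and only a tiny part of it moves. We use this freedom to give the centre to a single tile while the covered set stays invariant under a large dihedral group. What remains is a perfect matching problem in a hypergraph. We solve it by the nibble \cite{R} and absorption \cite{RRS}, following the scheme of reservoir, absorber and regularity boosting from design theory \cite{GKLO,DP,Ke}. The absorber works with flows on orbits, a tool used for circle squaring in \cite{MU}.

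Section \ref{not} fixes the notation. Section \ref{centre} contains the algebraic construction near the centre, and Section \ref{hyp} defines the hypergraph. In Section \ref{rand} we collect three probabilistic lemmas, and in Section \ref{frac} we find fractional matchings. Section \ref{constr} completes the proofs. Section \ref{prob} lists the questions that remain.

\section{Notation}\label{not}

We identify the plane with $\mathbb C$. Let $\zeta_j=\exp(2\pi i/j)$, $\omega=\zeta_3$, $\sigma(z)=\bar z$ and $\tau_a(z)=z+a$. The group $\mu_j$ of $j$th roots of unity acts by multiplication, and $D_j=\langle\mu_j,\sigma\rangle$. The \emph{pole} of an isometry $t$ is $t^{-1}(0)$. Products of sets of isometries are counted with multiplicity.

Throughout, $q$ is a sufficiently large integer. Put
\[ n_0=1,\quad n_{j+1}=n_j(6n_j+1),\quad n=n_q,\quad H=D_n,\quad K=D_3 .\]
Then $n$ is coprime to $6$ and divisible by $7\cdot43$, and $\log\log n=\Theta(q)$. Let $k$ be the least power of $3$ above $q^7$, and put $l=3k$ and $\tH=D_{nk}$.

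All implied constants are absolute. We write $a\preceq b$ if $a\le\exp(q^{O(1)})\,b$, and we set $\eta=\exp(-\sqrt{\log n})$. Thus $\eta\exp(q^{O(1)})=o(1)$ and $\eta^{q^{O(1)}}=n^{-o(1)}$.

A bounded set is \emph{elementary} if it is a finite Boolean combination of discs and half-planes. A function is elementary if it is constant on the parts of a finite elementary partition of its domain.

\section{Covering the centre}\label{centre}

We begin with a variant of Sylvester's Egyptian fraction for $1$. Its use is that the number of parts is only $O(\log\log n)$.

\begin{lemma}\label{egypt}
Let $m=6q+1$. There are a partition $H=\Lambda_0\cup\dots\cup\Lambda_m$ and subgroups $H_\alpha\le H$ such that $\Lambda_0=\{1\}$, $H_0=H$, and multiplication $\Lambda_\alpha\times H_\alpha\to H$ is bijective for every $\alpha$.
\end{lemma}
\begin{proof}
By induction, $1=1/n+\sum_{j<q}6/(6n_j+1)$. Cut $\mu_n$ into arcs of these relative lengths. An arc of length $n/a$ is a transversal of $D_a$. The set of all reflections is a transversal of $D_1$.
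\end{proof}

\begin{proposition}\label{gadget}
Let $\varrho\neq0$ be purely imaginary. There are a set $S$ of $g=q^{O(1)}$ maps $z\mapsto\xi(z-p)$ with $\xi\in\mu_l$, a finite set $G$ of isometries, and integers $j(h,t)$ for $h\in H$, $t\in S$, with the following properties. Here $g\ge k$ does not depend on $\varrho$, and $\Delta=\{z:|z|<r,\ 0<\arg z<\pi/(nk)\}$ with $r$ small enough.
\begin{enumerate}[(a)]
\item The poles of the maps $t\kappa$ $(t\in S,\kappa\in K)$ are distinct. Each is $\varrho$ times a sum of $q^{O(1)}$ elements of $\pm\mu_{3l}$. Every $\gamma\in G$ has linear part in $D_{nl}$, and $\gamma(0)\in\varrho\Z[\zeta_{3nl}]$ and $|\gamma(0)|\preceq n|\varrho|$.
\item The sectors $h\,t\,\omega^{j(h,t)}\kappa\gamma\Delta$ $(h\in H,\ t\in S,\ \kappa\in\{1,\sigma\},\ \gamma\in G)$ are pairwise disjoint, and $H$ permutes them freely.
\item For some $t\in S$, the sectors $t\omega^{j(1,t)}\gamma\Delta$ $(\gamma\in G)$ include $L\Delta$ for all $L\in\tH$.
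\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Step 1: frames.} Put $J=6(3m+1)$, $x=\varrho\zeta_{3l}$ and $\K=\Q(\zeta_{nk})$. We use $3m+1$ \emph{types} $U_0,\dots,U_m,V_1,\dots,V_m,W_1,\dots,W_m$. Number them by $i=1,\dots,3m+1$ and let $p_i=\varrho(i+J\sqrt{-3})$. The set $P=\bigcup_iKp_i$ has $J$ points, lying on three short segments at the corners of an equilateral triangle. It spans no isosceles triangle with apex angle $120^\circ$, so
\begin{equation}\label{iso}
p-p'\ne\omega(p-p'')\qquad(p,p',p''\in P,\ p'\neq p).
\end{equation}

A \emph{frame} is a set $I$ of $J$ roots of unity with a bijection $\pi:I\to P$. For $f:I\to P$ put
\[ \langle f\rangle=\sum_{\xi\in I}\xi\,(\pi(\xi)-f(\xi)). \]
A bijection $f$ is called \emph{regular}, and its parity is that of $\pi^{-1}f$. Replacing its value $p$ by some $p'\neq p$ gives a \emph{defective} map $f'$. This $f'$ determines $p$ and $p'$, and it arises from exactly one even and one odd bijection. The \emph{$p$-lift} of an isometry $\tau_{\langle f\rangle}\gamma$ is $\hat\gamma=\tau_p\xi^{-1}\tau_{\langle f\rangle}\gamma$, where $\xi=f^{-1}(p)$. It satisfies
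\begin{equation}\label{lift}
\xi\tau_{-p}\hat\gamma=\tau_{\langle f\rangle}\gamma,\qquad \xi\tau_{-p'}\hat\gamma=\tau_{\langle f'\rangle}\gamma .
\end{equation}
A map $L\in\tH$ carries frames to frames, by applying $L$ to $I$ and, if $L$ is a reflection, conjugating the values.

We need two families of frames. The \emph{outer} frames $(I_\alpha,\pi_\alpha)$, $1\le\alpha\le m$, consist of numbers $\zeta_l\zeta_k^b$, where $b$ runs through a Sidon set in $[0,k/6)$. We choose distinct $\xi_0,\dots,\xi_m$ such that $\xi_{\alpha-1},\xi_\alpha\in I_\alpha$ and the $I_\alpha$ have no other common elements. We require that every $\pi_\alpha$ defined at $\xi_\beta$ maps it to $p_{U_\beta}$.

There is an \emph{inner} frame $I_{\alpha,h}$ for each $1\le\alpha\le m$ and $h\in H$. Since $n/\varphi(n)=O(\log\log n)$, we can split $H$ into $O(q)$ parts, on each of which the numbers $h^{-1}(1)$ are distinct and lie among $\varphi(n)$ consecutive powers of $\zeta_n$. To each pair consisting of $\alpha$ and a part, assign its own $J$ elements of $\{\zeta_k^b:0\le b<k/3\}$. Multiplying them by $h^{-1}(1)$ gives $I_{\alpha,h}$. Then $h(I_{\alpha,h})\subset\mu_k$, and the elements of all inner frames together are linearly independent over $\Q(\omega)$. Hence a sum
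\[ w=\sum_{\alpha,h}\langle f_{\alpha,h}\rangle\in\varrho\K \]
determines all the maps $f_{\alpha,h}$.

{\bf Step 2: configurations.} Consider the multigraph whose vertices are the pairs $(\alpha,H_\alpha h)$ and whose edge $(\alpha,h)$ joins $(\alpha-1,H_{\alpha-1}h)$ to $(\alpha,H_\alpha h)$. For a vertex $y$, let $\nu(y)$ be the set of sums $w$ such that all $f_{\alpha,h}$ are regular and the edges with $f_{\alpha,h}$ odd have boundary $y+(0,H)$ modulo $2$. These sets are disjoint, and $0\in\nu(0,H)$. Composing $f_{\alpha,h}$ with a fixed transposition exchanges the sets $\nu$ at the two ends of the edge $(\alpha,h)$. Put
\[ \psi'_\alpha=\{h\tau_w:h\in H,\ w\in\nu(\alpha,H_\alpha h)\},\qquad \psi_\alpha=\mu_k\psi_\alpha',\qquad \Psi=\bigcup_\alpha\psi_\alpha .\]
By Lemma \ref{egypt},
\begin{equation}\label{tokens}
\bigcup_\alpha\Lambda_\alpha\psi_\alpha=\tH\Big\{\tau_w:w\in\bigcup_y\nu(y)\Big\},\quad\text{without repetitions.}
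\end{equation}

Let $T^+_\alpha$ and $T^-_\alpha$ consist of the translations $\tau_{\langle f\rangle}$ for the even $f\ne\pi_\alpha$, respectively the odd $f$, in the outer frame $I_\alpha$. They are empty for $\alpha=0,m+1$. For each $\beta\in\{0,\dots,m\}$ we assign a \emph{configuration} to each type:
\[
\begin{array}{lll}
V_\alpha:&\psi_\alpha'&(\beta<\alpha),\\
&\psi_{\alpha-1}'&(\beta\ge\alpha);\\[2pt]
W_\alpha:&\tau_{-x}(T_\alpha^+\psi_\alpha\cup T_\alpha^-\psi_{\alpha-1})&(\beta<\alpha),\\
&\tau_{-x}(T_\alpha^-\psi_\alpha\cup T_\alpha^+\psi_{\alpha-1})&(\beta\ge\alpha);\\[2pt]
U_\alpha:&\tau_{-x}(T_\alpha^-\cup T_{\alpha+1}^+)\psi_\alpha&(\beta<\alpha),\\
&\tau_{-x}(\{1\}\cup T_\alpha^+\cup T_{\alpha+1}^+)\psi_\alpha&(\beta=\alpha),\\
&\tau_{-x}(T_\alpha^+\cup T_{\alpha+1}^-)\psi_\alpha&(\beta>\alpha).
\end{array}
\]
Take the $p_i$-lifts of the configurations of type $i$. For $V_\alpha$ and $W_\alpha$, an element with linear part $L\in\mu_kh$ is lifted in the frame $L(I_{\alpha,h})$. For $U_\alpha$ we lift in the outer frames. The translation $1$ belongs to both $I_\alpha$ and $I_{\alpha+1}$, and both give the same lift, through $\xi_\alpha$.

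Call the lifted sets $G_{i,0},G_{i,1},G_{i,2}$, repeating one if there are only two. Let $a(i,\beta)$ be the index of the one assigned to $\beta$. Then
\begin{equation}\label{view}
\mu_k\tau_{-p'}G_{i,a}\ \text{ does not depend on $a$, for }p'\in P\setminus\{p_i\}.
\end{equation}
For $V_\alpha$ and $W_\alpha$ this follows from \eqref{lift}, by transposing the values $p_i$ and $p'$. For $U_\alpha$, each of the three configurations produces every vector $\langle f'\rangle$ with $p_i$ replaced by $p'$, in the two outer frames, exactly once. This includes the common vector $\xi_\alpha(p_i-p')$.

{\bf Step 3: the isometries.} Let $G=\bigcup_{i,a}\omega^aG_{i,a}$ and $r_\lambda=\tau_x\lambda\tau_{-x}$. The set $S$ consists of the maps
\[ \tau_x\xi\tau_{-p_i}\ \ (\xi\in\mu_l)\ \text{ for the types }U_\alpha,W_\alpha,\]
\[ r_\lambda\xi\tau_{-p_i}\ \ (\xi\in\mu_k,\ \lambda\in\mu_l\setminus\{1\})\ \text{ for the types }V_\alpha .\]
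For $t$ of type $i$ and $h\in\Lambda_\beta$ put $j(h,t)=-a(i,\beta)$.

The pole of $t\kappa$ is $\kappa^{-1}(p_i-\xi^{-1}x)$ or $\kappa^{-1}(p_i+\xi^{-1}(1-\bar\lambda)x)$. The numbers $\varrho,x,\bar x$ are linearly independent over $\Q(\zeta_{nl})$, so the pole determines $i$ and $\kappa$. It also determines $\xi$ and $\lambda$, because $(1-\bar\lambda)/(1-\lambda)=-\bar\lambda\notin\mu_k$. The rest of (a) is clear. For (c), take $t=\tau_x\xi_0\tau_{-p_{U_0}}$ and use $\tH\subset\psi_0$.

For $h\in\Lambda_\beta$, let $\Xi_\beta$ be the multiset of all $t\omega^{j(h,t)}\kappa\gamma$ with $t\in S$, $\kappa\in\{1,\sigma\}$ and $\gamma\in G$. It is the union of the sets $t\kappa G_{i,a}$, where $t\in S$, $i$ is any type, and now $\kappa$ runs once through $K$. The index $a$ is determined by $\kappa$, $\beta$ and the type $i'$ of $t$. We have $\mu_k\tau_{-p_{i'}}\kappa=\kappa\mu_k\tau_{-p'}$ with $p'=\kappa^{-1}p_{i'}$. By \eqref{view}, the terms with $p'\ne p_i$ form a multiset independent of $\beta$.

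The other terms have $\kappa=1$, $i=i'$ and $a=a(i,\beta)$. We call them \emph{visible}. By the table they form
\begin{equation}\label{vis}
\psi_\beta\ \cup\bigcup_{\lambda\ne1}r_\lambda\Psi\ \cup\bigcup_{\lambda\in\mu_l}\bigcup_{\alpha=1}^m r_\lambda(T_\alpha^+\cup T_\alpha^-)(\psi_{\alpha-1}\cup\psi_\alpha).
\end{equation}
Hence $\Xi_\beta=\psi_\beta\cup\Phi$ with $\Phi$ independent of $\beta$. The isometries in (b) therefore form the union of $H\Phi$ and the set \eqref{tokens}, which is $H$-invariant. It remains to prove disjointness.

{\bf Step 4: disjointness.} By \eqref{lift}, each term of $\Xi_\beta$ has the form
\[ \gamma=\tau_{(1-\lambda)x}\,Q\,\tau_{d-\epsilon x}\,L\,\tau_w,\qquad Q\in D_l,\ L\in\tH,\ w\in\varrho\K,\ d\in\varrho\zeta_l\Q(\zeta_k).\]
Here $\lambda=0$ unless $t$ has a type $V_\alpha$. If $i$ is a type $V_\alpha$, then $\epsilon=0$, $d=0$ and $L\in H$. Otherwise $\epsilon=1$, and $d=\langle f\rangle$ in an outer frame. The maps occurring in $d$ and $w$ are all regular if $\gamma$ is visible, and exactly one is defective otherwise. Put $b=(1-\lambda)x-\epsilon Q(x)$, so that $\gamma(0)=b+Q(d+Lw)$. Note that $b=0$ only when $\lambda=0$, $\epsilon=1$ and $Q=1$. If also $d=0$, then $\gamma\in\psi_\beta$.

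\emph{Claim 1. If $h\in H$ and $h\gamma(0)=\gamma'(0)$, then $(h\gamma)^{-1}\gamma'\in\tH$. If moreover $b\ne0$, then $h=1$.}

Comparing the coefficients of $x$ and $\bar x$ gives $h(b)=b'$. If $b=0$, then $Q=Q'=1$ and we are done. Let $b\neq0$. As $b,b'\in\varrho\Q(\zeta_{3l})$ and $n$ is coprime to $6$, we have $h\in\{1,\sigma\}$. If $h=\sigma$, then both $b$ and $b'$ involve $\bar x$, and $1-\lambda'$ is the negative of an element of $\mu_l$. This is impossible modulo $1-\zeta_l$. So $h=1$ and $b=b'$, and we must show $Q'\in Q\tH$.

If $b$ involves $\bar x$, then $Q=Q'$. Otherwise $\lambda+\epsilon Q=\lambda'+\epsilon'Q'$. Reduction modulo $1-\zeta_l$ shows that the two sides have the same number of nonzero terms.
\begin{itemize}
\item With two terms, $\{\lambda,Q\}=\{\lambda',Q'\}$. Both $\lambda/Q$ and $\lambda'/Q'$ lie in $\mu_k\cup\zeta_l\mu_k$, so $Q'\in Q\mu_k$.
\item With one term, that term lies in both $Q\tH$ and $Q'\tH$.
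\item With no term, $d=d'=0$ and $w$ is defective, hence nonzero. Then $QLw=Q'L'w'$ and $\zeta_l\notin\K$ give $Q'\in Q\tH$.
\end{itemize}
This proves Claim 1. Since $\Delta$ is a small fundamental sector of $\tH$, the sectors $h\gamma\Delta$ and $\gamma'\Delta$ are disjoint unless $h\gamma=\gamma'$.

Suppose that $h\gamma=\gamma'$. Compare linear parts and poles, using that $1,\zeta_l,\zeta_l^{-1}$ are linearly independent over $\K$. We get
\[ hQL=Q'L',\qquad h(b)=b',\qquad w=w',\qquad L^{-1}d=L'^{-1}d' .\]
If $b=0\neq d$, then $h(d)=d'$, which again forces $h=1$. So either $h=1$ and $\gamma\in\Phi$, or both terms come from sets $\psi_\beta$, a case covered by \eqref{tokens}. The next claim finishes the proof.

\emph{Claim 2. The multiset $\Xi_\beta$ has no repetitions.}

Let two terms be equal. Suppose first that $d\ne0$. The map $L'L^{-1}=Q'^{-1}Q$ lies in $D_k$ and sends $d$ to $d'$, so it is a rotation $\xi\in\mu_k$. Expand $d$ and $d'$ in the elements of the outer frames. If $d$ has at least two nonzero coefficients, then $\xi\in\mu_3$ by the Sidon property. If it has only one, then so has $d'$. Both are then multiples of the same $\xi_\alpha$, since $w$ determines $\alpha$, and again $\xi\in\mu_3$. Now \eqref{iso} gives $\xi=1$. Thus $L,Q,d,\lambda$ agree. If $d=0$ and $w$ is defective, then the defective frame $I_{\alpha,h}$ determines $L=h$, and again these data agree.

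In the defective cases, the missing and the repeated value determine $i$ and $p'$, hence $i'$, $\kappa$ and $a$. Only one element of $G_{i,a}$ produces the given defective term, and $t$ is then determined. In the visible case with $d\ne0$, the vector $d$ determines its frame, so the term occurs once in \eqref{vis}. With $d=0$, the vector $b$ determines the rotation $r_\lambda$ in \eqref{vis}, and the sets $\psi_\alpha$ are disjoint.
\end{proof}

\section{The hypergraph of the isometries}\label{hyp}

Put $M=66g+3$, $B=9kM$ and $N=nB$. All three are odd. A small number $R$ with $R^{-1}=q^{O(1)}$ will be fixed after Lemma \ref{geo}. Let
\[ v=2iR/\sqrt3,\qquad \varrho=|1-\zeta_n|^6\,v,\qquad \Gamma=\{\tau_aL:a\in v\Z[\zeta_N],\ L\in D_N\}.\]
Since $n$ is not a prime power, $\varrho/v$ is a unit of $\Z[\zeta_n]$. Apply Proposition \ref{gadget} with this $\varrho$. From now on we ignore the points with nontrivial stabilizer in $\Gamma$, as well as the $\Gamma$-orbits that meet the boundary of an elementary set under discussion. They form a null set.

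For nonnegative integers with $a+b+c=9$ let $[a,b,c]=\frac23R(a\omega+b\omega^2+c)$. These points lie in $v\Z[\omega]$ and have mutual distances less than $11R$. The group $K$ permutes the three coordinates.

The \emph{full placements} are the $g$ elements of $S$, with \emph{nominal pole} $[3,3,3]=0$, and $10g$ further maps. Of these, $4g$ have nominal pole $[0,4,5]$, $3g$ have $[1,2,6]$, and $g$ each have $[0,3,6]$, $[0,2,7]$ and $[1,1,7]$. The actual pole of the $j$th of them is its nominal pole plus $j\varrho$. The \emph{half placement} is $t_0(z)=\zeta(z-p_0)$, with $p_0=[0,1,8]$. A \emph{slot} is a map $t\kappa$ with $t$ a placement and $\kappa\in K$. The $M+3$ slots have distinct poles.

The placements outside $S$ have linear parts $\zeta_N^j$ with $1\le j\le B$ and $\gcd(j,B)=1$. In particular $\zeta=1+O(1/n)$. We choose them so that, for every placement $t\notin S$:
\begin{itemize}
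\item[$(*)$] the points of $Ht(0)$ are at distance at least $n^{-2}$ from each other, from the points $Ht'(0)$ of the other placements, and from the points $t'(p_0)$, where $t'$ is any slot.
\end{itemize}
This can be done greedily, as each step excludes $O(M)$ of the $\varphi(B)$ values of $j$. The only comparisons that do not depend on $j$ are between $t\kappa(p_0)$ and the rotations of $t(0)$. These points have different moduli. Indeed, $[a,b,c]$ is equidistant from $0$ and $p_0$ only if $7c=37+a$, which is impossible.

The vertex set $X$ is the set of $H$-orbits in the open unit disc. We identify it with the sector $0<\arg z<\pi/n$. The \emph{depth} of a point $z$ is $\min_t(1-|tz|)$, taken over all slots. An \emph{edge} is a $K$-orbit of positive depth together with a choice of one point from each of its three pairs $\{z,\bar z\}$. Its $M$ vertices are $Htz$, for $t$ a full placement and $z$ in the orbit, and $Ht_0z$, for $z$ a chosen point. A matching is elementary if its set of chosen points is.

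Let $F_0$ be the union of the sectors in Proposition \ref{gadget}(b), the sets $ht\kappa G\Delta$ for full $t\notin S$, and the sets $ht_0G\Delta$. Here $h\in H$ and $\kappa\in\{1,\sigma\}$. All these lie within $n^{-4}$ of the points $Ht(0)$, and they are disjoint by $(*)$. We regard $F_0$ as a subset of $X$.

\begin{lemma}\label{reduce}
If $X\setminus F_0$ has an elementary perfect matching, then Theorem \ref{main} holds.
\end{lemma}
\begin{proof}
Let $A$ be the union of $G\Delta$ and the chosen points. Put $j(h,t)=0$ for $t\notin S$. Consider the sets $ht_0A$ and $ht\omega^{j(h,t)}\kappa A$, for $h\in H$, $t$ full and $\kappa\in\{1,\sigma\}$. The chosen points and their conjugates form a $K$-invariant set, so the exponents do not affect them. Hence their images cover $X\setminus F_0$ once, and the images of $G\Delta$ cover $F_0$ once. Replace $A$ by the closure of its interior. By Proposition \ref{gadget}(c), one tile contains a neighbourhood of $0$.
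\end{proof}

Changing one choice in an edge replaces a vertex $Hz$ by $Hs(z)$, where
\[ s=t_0\sigma t_0^{-1}:z\mapsto\zeta^2\bar z+\zeta v .\]
We call this a \emph{move}. The other two choices are fixed in an arbitrary way. Put $\xi^*=\exp(5\pi i/6)$, and let $\rho^*\in\mu_n$ be nearest to $(\xi^*)^2$. Let $E_0=\{|z|<n^{-2}/2\}$. Let $E\supset F_0$ be the union of $E_0$ and the annuli $\big||z|-|p|\big|\le n^{-3}$, where $p$ runs over the nominal poles, $p_0$ included.

\begin{lemma}\label{geo}
\begin{enumerate}[(a)]
\item A vertex lies in $\preceq n$ edges, and two vertices lie in $\preceq1$ common edges. If $\gamma(0)\neq0$, then $H\gamma hz$ takes each value for at most two $h\in H$.
\item There is $\ell_0=q^{O(1)}$, independent of $R$, with $\ell_0\ge B$, such that $\zeta_N$, $\tau_\varrho$, and the maps $t$ and $tt_0^{-1}$ for all slots $t$ are products of at most $\ell_0$ elements of $H\cup\{s\}$.
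\item If $|z|\ge1/2$ and $|\arg(z/\xi^*)|\le1/50$, then $|tt_0^{-1}z|\le|z|-R/4$ for all slots $t\ne t_0$. In the coordinate $z/\xi^*$, the map $\rho^*s$ is $z\mapsto\bar z-R/\sqrt3-iR+O(1/n)$.
\item If $|\gamma(0)|\ge R/4$ and $z\notin E_0$, then $\gamma hz\in E$ for at most $n^{0.6}$ elements $h\in H$. If $z\in E_0$, then $tt_0^{-1}hz\notin F_0\cup E_0$ for all $h\in H$ and all slots $t\neq t_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Two circles with different centres have at most two common points.

(b) For $\xi,\xi'\in\mu_n$, the map $(\xi's\xi')(\xi s\xi)$ is the translation by $(\xi'-\bar\xi)\zeta v$. As $1-\zeta_{301}$ is a unit of $\Z[\zeta_{301}]$, the translation by $\zeta v$ has bounded length. So does $\zeta^2=\tau_{-\zeta v}s\sigma$, which generates $\mu_N$ modulo $\mu_n$. Finally, $\varrho$ and all poles are $v$ times sums of $q^{O(1)}$ elements of $\pm\mu_N$.

(c) The scalar product of $[a,b,c]$ with $\xi^*$ is $R(a-c)/\sqrt3$. Among the nominal poles of the slots, $a-c$ equals $-8$ at $p_0$ and is at least $-7$ elsewhere. Also $1/\sqrt3-11/50>1/4$. The second statement is a direct computation.

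(d) By the cosine rule, the proportion of $h$ for which $|\gamma hz|$ lies in a given bounded interval of length $\delta$ is
\begin{equation}\label{cos}
O\Big(\sqrt{\delta/(|z|\,|\gamma(0)|)}+1/n\Big).
\end{equation}
This handles the annuli. The disc $E_0$ can be reached only if $|z|\ge R/8$, so \eqref{cos} handles it too. The second statement follows from $(*)$.
\end{proof}

We now fix $\ep=\ell_0^{-14}$ and $R=\ep^2$. Let $\Xi$ be the set of $\xi\in\mu_n$ with $|\arg(\xi/\xi^*)|\le1/200$. For $z\in X$ and $\xi\in\Xi$, the point $t_0^{-1}\xi z$ has positive depth by (c). Fix an edge in which it is chosen, and call it a \emph{leading edge} at $z$.

\section{Lemmas on random choices}\label{rand}

We must make random choices with an elementary outcome. In the systems below there are finitely many kinds of objects, each parametrized by an elementary set. Related objects have parameters differing by an element of a fixed finite subset of $\Gamma$, and all data are elementary functions. Any rule that inspects a bounded neighbourhood of an object then gives an elementary result.

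Such a system, viewed as a graph of maximum degree $d$, has an elementary proper colouring with $d+1$ colours. Indeed, stabilizers in $\Gamma$ are finite, so every point of the plane has a neighbourhood that splits into sectors, none containing two related points. Compactness gives a finite colouring, and a greedy recolouring reduces the number of colours.

The next lemma is an elementary version of the local lemma for graphs of slow growth \cite{CGMPT,Be}. Its proof uses the derandomization method of \cite{GHK}.

\begin{lemma}\label{lll}
Consider a system of independent finite-valued random variables and bad events. Suppose that each event has probability at most $p$ and shares variables with at most $d$ others, and that $6p(d+1)\le1$. Then some elementary assignment avoids all bad events.
\end{lemma}
\begin{proof}
Colour the events properly. Make $\ell$ passes through the colours, resampling the variables of each event that holds, with values read from a finite random table for each variable. Let $C^*$ be the event that $C$ is resampled in the last pass. It suffices to avoid all $C^*$.

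If $C^*$ occurs, then $C$ is the root of a witness tree with at least $\ell$ vertices. By Moser and Tardos \cite{MT}, a given witness tree with $j$ vertices occurs with probability at most $p^j$. There are at most $(3(d+1))^j$ of them, so $\Pr(C^*)\le2^{1-\ell}$.

The event $C^*$ depends on the tables within distance $O(\ell)$. Here the constants depend on the system but not on $\ell$. Since $\Gamma$ is virtually abelian, balls grow polynomially. So the tables can be coloured with $\ell^{O(1)}$ colours in such a way that no $C^*$ depends on two tables of one colour. Fix the tables colour by colour, each so as to minimize the sum of the conditional probabilities of the events $C^*$ depending on it. For each event $C$ consider
\[ \sum_{C'}\exp\big(-\operatorname{dist}(C,C')/\ell^{a}\big)\Pr(C'^*\mid\text{fixed tables}). \]
One colour multiplies this sum by at most $\exp(O(\ell^{1-a}))$. For a large constant $a$, the sum at most doubles in total. It starts below $\ell^{O(1)}2^{-\ell}$, so for large $\ell$ it ends below $1$.
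\end{proof}

Suppose that each of a system of \emph{tasks} has a random \emph{candidate}, which occupies $\preceq1$ \emph{sites}. A \emph{test} is a sum over the tasks of terms in $[0,n^{-1/2}]$, each depending only on the candidate of its task.

\begin{lemma}\label{select}
Suppose that each site is occupied $\preceq\eta$ times in expectation, that each test has expectation $\preceq\eta$, and that all degrees in the system are at most $n^{q^{O(1)}}$. Then there is an elementary choice of candidates such that no site is occupied twice and all tests are $\preceq\eta$.
\end{lemma}
\begin{proof}
Let $Q=\exp(q^{O(1)})$ exceed all implied factors and the logarithms of all degrees. Draw $Q^4$ candidates for each task. By Chernoff's bound and Lemma \ref{lll}, we may assume that each site lies in at most $Q^2$ of them, and that each test, summed over all of them, is at most $6Q^5\eta$. The failure probabilities here are at most $2^{-Q^2}$ and $2^{-\eta\sqrt n}$. Now pick one drawn candidate per task at random. A conflict between two given candidates has probability $Q^{-8}$ and shares a variable with at most $2Q^7$ others. Apply Lemma \ref{lll} again.
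\end{proof}

For weights $w$ on the edges, the \emph{load} of a vertex is the total weight of the edges containing it. A \emph{fractional perfect matching} of $Y\subset X$ is a nonnegative weighting with load $1$ on $Y$ and $0$ elsewhere. We prove a nibble lemma directly, since $M$ grows with $n$.

\begin{lemma}\label{nibble}
Suppose that $Y$ has an elementary fractional perfect matching $w\preceq1/n$. Then $Y$ contains an elementary matching such that each vertex of $X$ shares an edge with at most $\eta^{2M+1}n$ uncovered vertices of $Y$.
\end{lemma}
\begin{proof}
We use the following inequality \cite{W}. If $f$ depends on independent $0$--$1$ variables with means $p_j$, and the $j$th variable changes $f$ by at most $c_j\le c$, then
\[ \Pr(|f-\mathbb Ef|\ge t)\le2\exp\Big(-t^2\big/\big(2\textstyle\sum p_jc_j^2+2ct/3\big)\Big).\]

Let $\theta=n^{-1/20}$. We perform $I=\lceil(4M+4)\theta^{-1}\log(1/\eta)\rceil$ rounds, starting with $Y_0=Y$. In round $i$, give each edge inside $Y_i$ the weight $w_i=\exp((M-1)i\theta)w\le n^{-1+o(1)}$, and activate it with probability $\theta w_i$. Remove the vertices of all active edges to get $Y_{i+1}$, and keep the active edges that meet no other. Let $\mathcal N$ be the set of neighbours in $Y$ of a vertex, so that $|\mathcal N|\preceq n$. Assume that all loads on $Y_i$ are $1\pm\beta_i$, where $\beta_0=0$. Each of the following fails with probability less than any fixed power of $n$.

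\emph{Loads.} For $y\in Y_i$, sum $\exp((M-1)\theta)w_i(e)$ over the edges $e\ni y$ that meet no active edge avoiding $y$. This is the new load if $y$ survives. By Lemma \ref{geo}(a), its mean is the old load times $\exp(\pm M\theta\beta_i\pm n^{-1+o(1)})$, and we have $c\le n^{-1+o(1)}$ and $\sum p_jc_j\le n^{o(1)}$. So it is within $n^{-1/4}$ of its mean. We may take $\beta_{i+1}=(1+3M\theta)\beta_i+2n^{-1/4}$, which stays below $n^{-1/5+o(1)}$.

\emph{Survivors.} The same inequality gives
\[ |\mathcal N\cap Y_{i+1}|\le\exp(-\theta/2)|\mathcal N\cap Y_i|+n^{3/4}.\]

\emph{Waste.} No vertex lies in more than $\log n$ active edges. The expected number of pairs of intersecting active edges, one of which meets $\mathcal N$, is at most $n^{0.9+o(1)}$. The probability that $j$ such pairs occur with no edge in common is at most $n^{(0.9+o(1))j}/j!$. So a maximal family of this kind has fewer than $n^{0.91}$ pairs. Every discarded edge meeting $\mathcal N$ meets an edge of this family. Hence at most $n^{0.92}$ vertices of $\mathcal N$ are removed without being covered.

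The dependency degrees are $n^{O(1)}$, so Lemma \ref{lll} applies in each round. At the end at most $\eta^{2M+2}|\mathcal N|+2In^{0.92}\le\eta^{2M+1}n$ vertices of $\mathcal N$ are uncovered.
\end{proof}

\section{Fractional matchings}\label{frac}

The list of nominal poles was chosen to make the next lemma work near the boundary circle.

\begin{lemma}\label{approx}
There are elementary weights $0\le w_0\preceq1/n$ such that all loads are at most $1$, the load at $z$ is $1-O(\ep)$ if $|z|\le1-2\ep R$, and $w_0\ge10^{-11}/(Mn)$ on all edges of depth at least $\ep R$.
\end{lemma}
\begin{proof}
Let $\phi\ge0$ vanish off the points of positive depth and have Lipschitz constant $\preceq1$. Give each of the eight edges on an orbit the weight $\sum\phi/(16n)$, summed over the orbit. Up to an error $\preceq1/n$, the load at a vertex of modulus $\rho$ is
\[ \sum_tc_t\cdot\big(\text{mean of $\phi$ on the circle of radius $\rho$ about the pole of }t\big).\]
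Here $c_t=1/2$ for the six slots $t_0\kappa$, and $c_t=1$ for the other slots. We write $\rho=1-yR$.

Let $c=10^{-9}$ and $\phi_1=(c/M)\min\{1,\text{depth}^+/(\ep R)\}$. Its load $\Phi(y)$ lies in $[0,c]$, is $(c/\ep)$-Lipschitz, and equals $c$ for $y\ge12$. Let $\chi$ be $0$ for $y\le\ep$, $1$ for $y\ge2\ep$, and linear in between. Put $F=\chi\cdot(1-\Phi)$.

Let $b_j$ be the sum of $c_t$ over the slots whose nominal pole has third coordinate $j$. From the list,
\[ (b_0,\dots,b_8)=2g\,(6,5,4,4,4,4,4,2,0)+(1,1,0,0,0,0,0,0,1).\]
This sequence is nonincreasing, and $b_0-b_1\ge b_0/7$. Define $u_i$ by $\sum u_ix^i=\big((1-x)\sum b_jx^j\big)^{-1}$. Then $b_0u_0=1$ and
\[ b_0u_i=\sum_{j=1}^9(b_{j-1}-b_j)u_{i-j}\qquad(i\ge1),\]
where $b_9=0$ and $u_i=0$ for $i<0$. Hence $7^{-8}\le b_0u_i\le1$ for all $i\ge0$. The function
\[ f(y)=\sum_{i\ge0}u_i\big(F(y-i)-F(y-i-1)\big) \]
satisfies $\sum b_jf(y-j)=F(y)$. It vanishes for $y\le\ep$ and is $O(1/(M\ep))$-Lipschitz. It is nonnegative. For $y<1$ this is clear. For $y\ge1$ the increments of $F$ in the sum add up to at least $1-c$, and the negative ones to at least $-13c$. So $b_0f\ge7^{-8}(1-c)-13c>0$.

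Let $\vartheta$ be the tent function on the circle with support $[-\ep^2,\ep^2]$ and mean $1$. Put
\[ \phi_2(z)=f\big((1-|z|)/R-3\big)\,\vartheta(\arg z).\]
Suppose that $|\arg z|\le\ep^2$, that $|z|\ge1/4$, and that the nominal pole of $t$ has third coordinate $j$. Then
\[ (1-|tz|)/R=(1-|z|)/R-3+j+O(\ep^2).\]
So for $|z|\ge1/4$ the function $\phi_2$ lives on points of positive depth, and its load is $F(y)+O(\ep)$ for $\rho\ge0.3$.

Finally, let $\lambda(z)$ increase linearly in $|z|$ from $0$ at $|z|=1/3$ to $1$ at $|z|=2/3$, and be constant otherwise. The load of $\phi_1+\lambda\phi_2+(1-\lambda)(1-c)/M$ is $\Phi+F+O(\ep)$. Multiply by $1-O(\ep)$ and approximate by an elementary function.
\end{proof}

Next we define a \emph{decoder} at a point $z$ with $|\arg(z/\xi^*)|\le1/100$. Apply $\rho^*s$ to $z$ exactly $100\ell_0$ times, reaching $z'$. Take an edge $e$ in which $t_0^{-1}z'$ is chosen. By Lemma \ref{geo}(b), each of its vertices is joined to $Hz'$ by at most $\ell_0$ moves. Each move is a difference of two edges. Hence the identity
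\[ M\delta_z=M(\delta_z-\delta_{z'})+\sum_{y\in e}\delta_y-\sum_{y\in e}(\delta_y-\delta_{z'}) \]
gives a signed weighting of total variation $O(\ell_0)$ whose load is $\delta_z$.

The words used do not depend on $z$. By Lemma \ref{geo}(c), for $|z|\ge3/4$ all other vertices involved have modulus at most $|z|-R/4$. So they have the form $H\gamma z$ with $|\gamma(0)|\ge R/4$, where $\gamma$ runs over $q^{O(1)}$ fixed maps. If $|z|\le1-R/4$, then all edges involved have depth at least $R/4$.

Let $\Gamma_1$ consist of these maps $\gamma$ and the maps $t't^{-1}$ for distinct slots $t,t'$. A set $F_1\subset X$ is \emph{sparse} if
\[ |\{h\in H:H\gamma hz\in F_1\}|\preceq\eta n\qquad\text{for all }z\text{ and all }\gamma\in\Gamma_1 .\]

\begin{lemma}\label{boost}
If $F_1$ is elementary and sparse, then $Y=X\setminus(F_0\cup F_1)$ has an elementary fractional perfect matching $w\preceq1/n$.
\end{lemma}
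\begin{proof}
Start with $w_0$ and delete the edges meeting $F_0\cup F_1$. A vertex $z\in Y\setminus E$ loses only $o(\ep)$. For $F_1$ this holds by sparsity. For $F_0$ and two slots with different nominal poles, it holds by Lemma \ref{geo}(d). Two slots with the same nominal pole give vertices whose moduli differ by less than $n^{-4}$, so they cause no loss through $F_0$. Thus the deficiency is $O(\ep)$ outside $E$ and the rim $|z|>1-2\ep R$.

At each $z\in Y$, at least half of the leading edges have no other vertex in $F_0\cup F_1\cup E_0$. Spread the deficiency of $z$ evenly over them. Now all loads on $Y$ are at least $1$. There is no excess in $E_0$ or where $|z|>1-R/4$. At any other vertex $y$, the excess is at most
\[ O(1/n)\sum_{t\ne t_0}\sum_{h\in H}\text{deficiency}(t_0t^{-1}hy)=O(M\sqrt\ep),\]
by Lemma \ref{geo}(d) and \eqref{cos}.

For each vertex $z$ with an excess, at least half of the decoders at $\xi z$, $\xi\in\Xi$, avoid $F_0\cup F_1$. Subtract their average, multiplied by the excess. An edge, together with its place in the decoder, determines $\xi z$ up to six choices, and $\xi z$ determines $\xi$ and $z$. So each weight changes by $O(\ell_0M\sqrt\ep/n)=o(1/(Mn))$. By Lemma \ref{approx} it stays nonnegative.
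\end{proof}

\section{Construction of the congruent pieces}\label{constr}

\subsection{The absorber}

For elementary integer functions on the plane, write $f\sim0$ if $f$ is congruent modulo $M$ to a finite sum $\sum(f_j-f_j\circ\gamma_j)$, with $f_j$ elementary and $\gamma_j\in\Gamma$. We identify sets with their indicator functions. The vertex set of an elementary matching is $\sim0$. Moreover
\begin{equation}\label{div}
X\sim0\quad\text{and}\quad F_0\cap X\sim0,
\end{equation}
since $X$ and $\Delta$ consist of $9kM$ and $9M$ sectors congruent under $D_N$.

Let $\Omega$ be the disc of radius $\sqrt{\eta/n}$ about $0$. We call its points \emph{nodes}. Draw an \emph{arc} from $x$ to $\gamma x$ whenever both are nodes and $\gamma\in\{\zeta_N,\sigma,\tau_\varrho\}$.

\begin{lemma}\label{flow}
If $f\sim0$ is supported in $\Omega$, then there is an elementary flow on the arcs, with values in $\{0,\dots,M-1\}$, whose net outflow is congruent to $f$ modulo $M$.
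\end{lemma}
\begin{proof}
Push the functions $f_j$ and $f_j\circ\gamma_j$ into $\Omega$ by an elementary map that is piecewise in $\Gamma$ and is the identity on $\Omega$. It then suffices to join nodes $x$ and $\gamma x$ by a path whose length is bounded in terms of $\gamma\in\Gamma$. This is clear for $\gamma\in D_N$, and hence for translations by elements of $\pm\mu_N\varrho$. These vectors generate $v\Z[\zeta_N]$ and are much shorter than the radius of $\Omega$. Use them to move both ends into $\frac12\Omega$. By Steinitz's rearrangement lemma, the steps of the remaining translation can be ordered so as to stay within $O(|\varrho|)$ of a segment.
\end{proof}

\begin{lemma}\label{absorb}
There are elementary sets $Z\subset F_1\subset X\setminus F_0$, with $F_1$ sparse, such that:
\begin{enumerate}[(a)]
\item each vertex outside $F_0$ lies in at least $\eta^{2M}n$ edges whose other vertices are in $Z$;
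\item if $Z'\subset Z$ is elementary and $F_1\setminus Z'\sim0$, then $F_1\setminus Z'$ has an elementary perfect matching.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Wires.} A \emph{wire} is a path of moves whose vertices, including the $M-1$ further vertices of each move, are all distinct. For either end, the moves give a matching that covers the whole wire except that end.

Fix a point $x$. Each vertex in its orbit is $H\zeta^{2j}z$ for a unique $j$ modulo $B$ and a unique \emph{position} $z\in x+v\Z[\zeta_N]$. We have $\xi s\sigma\xi^{-1}(z)=\zeta^2z+\xi\zeta v$. So each move, in one of its two directions, raises $j$ by one and adds to the position a vector $b\in\mu_n\zeta^{-2j-1}v$, and every such $b$ occurs. The vertices of the move have positions $z+cb$, where $c$ runs over fixed distinct numbers, including $0$ and $1$.

A \emph{round} consists of $B$ forward moves with independent uniform vectors. It does not change $j$. It can be undone, from any vertex, by $B$ backward moves with the opposite vectors. To \emph{randomize} a nonempty path, insert a round before each move and after the last one, and finally undo these rounds in the same order.

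In a randomized path, take two vertices that do not belong to a common move and are not the two ends. We claim that their difference of positions is a nonconstant affine function of the random vectors. The stretch between them involves two consecutive moves, hence a random one. If the difference were constant, the stretch would involve the partner of that move, so it would pass from the last round to the first undoing. Taking partners again, it would reach the first round and the last undoing. It would then contain the last round and the first undoing entirely, hence also their partners, and so the whole path. This proves the claim. Thus two given vertices coincide with probability at most $1/n$.

An \emph{offset} is a vector $o=(\xi_1-\xi_2+\xi_3-\xi_4+\xi_5-\xi_6)\zeta v$ with independent uniform $\xi_i\in\mu_n$. The translation $\tau_o$ is a path of six moves. A sum of six uniform unit vectors has a bounded continuous density, positive on the disc of radius $3$. Rounding to $\mu_n$, we obtain
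\begin{equation}\label{dens}
\Pr(|o-z|\le r)\preceq r^2\ \ (r\ge1/n),\qquad \Pr(z-o\in\Omega)\succeq\eta/n\ \ (|z|\le2R).
\end{equation}
The upper bound also holds for any six moves of a round.

{\bf The random structure.} We build $F_1$ in three stages.

\emph{Stage 1.} Put each vertex outside $F_0\cup E_0$ into $Z$ with probability $\eta^2$.

\emph{Stage 2.} Give each arc $M$ \emph{ports}. Each is a vertex $H(x+o)$, where $x$ is the initial node of the arc and $o$ is a new offset. These ports are \emph{attached} to both ends of the arc.

Give each $z\in Z$ a \emph{tail}, the path
\[ z_0=\xi_0z,\qquad z_j=\xi_js(z_{j-1})\qquad\big(1\le j\le\ell=\lceil\sqrt3|z|/R\rceil\big).\]
Here $\xi_0$ is uniform among the elements of $\mu_n$ within $R^3$ of $\xi^*$, and the other $\xi_j$ are uniform among those within $R^3$ of $\rho^*$. By Lemma \ref{geo}(c), the moves have positive depth and $|z_\ell|\le2R$. Choose an offset $o$ conditioned on $x=z_\ell-o\in\Omega$. The end $Hz_\ell=H(x+o)$ is a port attached to $x$, and the tail occupies the node $x$ as a site.

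\emph{Stage 3.} For each node $x$ and each set of $M$ ports attached to it, build a \emph{connector}. It consists of an edge on the orbit of $x+o'$, where $o'$ is a new offset, and $M$ randomized paths joining the ports to the $M$ vertices of this edge. For a port $H(x'+o)$ with $x=\gamma x'$ and a vertex $Ht(x+o')$, we randomize the path given by $t\,\tau_{o'}\gamma\,\tau_{-o}$ and Lemma \ref{geo}(b). All this happens within $O(\ell_0^2R)$ of $0$, where depths are positive. Since no node will be occupied by two tails, a node has at most $6M+1$ ports and $\preceq1$ connectors.

{\bf Estimates.} We need two facts.

(i) \emph{Whatever the earlier choices, each new vertex of a port, tail or connector equals a prescribed vertex, or another vertex of the same object, with probability $\preceq1/n$. It lies in $F_0$ with probability $\preceq n^{-0.4}$. A tail occupies a given node with probability $\preceq1/(\eta n)$.}

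In a tail, and in the first round of a randomized path, each move uses a fresh random rotation. There Lemma \ref{geo}(a),(d) applies. The position of any other new vertex contains six new independent uniform vectors with coefficient $\pm1$. They come from the offset of a port, from the first round while it is not yet undone, or from $o'$. There \eqref{dens} applies, as it does to the node of a tail. Coincidences within one randomized path were treated above, and different paths use independent rounds.

(ii) \emph{If all choices are made at random, each vertex and each node is occupied $\preceq\eta$ times in expectation.}

The vertices of a tail have the form $H\gamma\xi_0z$, where $\gamma$ is independent of $\xi_0$ and has one of $\preceq1$ distributions. The point $\xi_0z$ determines $\xi_0$ and $z$. Hence the expected number of tails through a vertex is $\preceq\eta^2$, and the expected number with a given point $z_\ell$ is $\preceq\eta^2/n$. By \eqref{dens}, the expected number of tails with a given node and a given offset is $\preceq\eta$ times the probability of that offset. So the ports of tails are dominated by ports of the ordinary kind.

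Each remaining vertex belongs to a node $x$ and has position $x+a$. The vector $a$ has one of $\preceq1$ distributions and contains six independent uniform vectors. In a first round, these come from the offset of the port. By \eqref{dens}, the expected number of such vertices equal to $Hy$ is at most $\preceq1$ sums of the form
\[ \sum_{L\in D_N}\Pr(a\in Ly-\Omega)\preceq N\cdot\eta/n\preceq\eta .\]

{\bf Making the choices.} At each stage we use the following tests, counting the vertices chosen at that stage:
\begin{itemize}
\item the quantities defining sparsity, divided by $n$;
\item for each possible later object, with every possible choice of its ports, the expected number of its new vertices that are already taken;
\item the conditional expectation of each later test, and of the later occupation of each site.
\end{itemize}
Each path of a connector depends on only one port. Counting all possible connectors at each node, we may therefore bound these quantities by sums of contributions of single objects, plus constants $\preceq\eta$. The contributions are at most $n^{-1/2}$, by (i) and Lemma \ref{geo}(a). The expectations are $\preceq\eta$ by (ii). All words have length $q^{O(1)}$, so all degrees are at most $n^{q^{O(1)}}$.

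By Lemma \ref{geo}(a),(d), each vertex outside $F_0$ has $\succeq n$ leading edges that are otherwise pairwise disjoint and otherwise avoid $F_0\cup E_0$. So Chernoff's bound and Lemma \ref{lll} give a set $Z$ satisfying (a), with all tests $\preceq\eta$.

In Stages 2 and 3, condition each candidate on having distinct new vertices that avoid $F_0$ and all earlier vertices. By (i) and the earlier tests, this event has probability at least $1/2$, so expectations at most double. Apply Lemma \ref{select}. Let $F_1$ be the set of all vertices used. It is sparse.

{\bf Absorption.} Let $Z'$ be as in (b). For $z\in Z'$, match its tail so as to leave out $z$. For $z\in Z\setminus Z'$, match it so as to leave out its port. In each connector, match the wires so as to leave out the ports. The uncovered part of $F_1\setminus Z'$ is now a set of ports, and it is $\sim0$.

Assign each uncovered port to a node: the port of a tail to its node, and the ports of an arc to its initial node. The number $f(x)$ of ports assigned to $x$ satisfies $f\sim0$. On each arc, reassign to the terminal node as many ports as the flow of Lemma \ref{flow} prescribes. Now every node has a multiple of $M$ ports. Split them into sets of size $M$. In each of the corresponding connectors, use the edge and switch the wires so that they cover the ports. This is the required matching.
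\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{conn}}

Take $Z$ and $F_1$ from Lemma \ref{absorb}. Lemmas \ref{boost} and \ref{nibble} give an elementary matching in $Y=X\setminus(F_0\cup F_1)$.

For each uncovered $y\in Y$, choose at random one of the edges from Lemma \ref{absorb}(a). A vertex of $Z$ shares an edge with at most $\eta^{2M+1}n$ such vertices $y$, and it lies in $\preceq1$ edges with each. So it is occupied $\preceq\eta$ times in expectation. By Lemma \ref{select}, these edges can be chosen pairwise disjoint.

We have now matched $Y\cup Z'$ for some elementary $Z'\subset Z$. By \eqref{div}, the remaining set $F_1\setminus Z'$ is $\sim0$. Lemma \ref{absorb}(b) completes an elementary perfect matching of $X\setminus F_0$, and Lemma \ref{reduce} gives Theorem \ref{main}.

For Corollary \ref{conn}, join the finitely many components of the tile by segments. This does not change its interior. All copies stay in the disc, because the disc is convex. \qed

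\section{Problems and results}\label{prob}

Our tiling has $2n(22g+1)$ tiles, where $n$ is doubly exponential in the large constant $q$. We made no attempt to reduce this number, and we do not know the minimum.

The main remaining question is whether the tile can be a topological disc. By \cite{KLV}, at least four tiles would be needed. Our method interleaves the tiles on a very small scale, so it gives no information on this case.

Reflections are used in an essential way. It is because $H$ and $s$ together generate all rotations in $\Gamma$ that the only obstruction to absorption is the congruence \eqref{div}. We do not know whether Theorem \ref{main} holds with orientation-preserving isometries alone.

Finally, one can ask Stein's question for the three-dimensional ball. Lemma \ref{lll} relies on the polynomial growth of $\Gamma$, so our proof does not carry over directly.

\begin{thebibliography}{99}
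\bibitem{MO} MathOverflow, Is it possible to dissect a disk into congruent pieces, so that a neighborhood of the origin is contained within a single piece?
\end{thebibliography}

\end{document}
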